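\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of global well-posedness for quintic NLS in 1d]
{A short proof of global well-posedness and polynomial bounds for the
defocusing $L^2$-critical nonlinear Schr\"odinger equation in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Silva, Pavlovi\'c, Staffilani and
Tzirakis: the defocusing quintic Schr\"odinger equation on the line is globally
well-posed in $H^s$ for $\frac13<s<1$, and the $H^s$ norm grows at most like
$T^{\frac{s(1-s)}{2(3s-1)}}$. We bound the increment of a truncated energy by
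one space-time integral, and we bound that integral using the local conservation
of mass. The only dispersive estimate needed is the $L^6$ Strichartz inequality.
The proof uses no Morawetz inequality, second modified energy, $X^{s,b}$ space
or multilinear multiplier theorem.
\end{abstract}
\maketitle

\section{Introduction}

We consider the initial value problem
\begin{align}
&iu_t+u_{xx}=F(u),\qquad F(u)=|u|^4u,\label{nls}\\
&u(x,0)=u_0(x)\in H^s(\R),\qquad x\in\R,\ t\in\R.\label{data}
\end{align}
For $s>0$ it is locally well-posed \cite{cw}: there is a unique solution,
depending continuously on $u_0$, for a time determined by $\|u_0\|_{H^s}$.
Global well-posedness means that this holds on every bounded time interval.
The flow conserves the $L^2$ norm and, when $s\ge1$, the energy
$\int\frac12|u_x|^2+\frac16|u|^6\,dx$. Solutions in $H^1$ are therefore global.

Below the energy space, the $I$-method of Colliander, Keel, Staffilani, Takaoka
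and Tao gave global solutions for $s>1/2$ \cite{ckstt}, and Tzirakis \cite{tz}
reached $s>4/9$. De Silva, Pavlovi\'c, Staffilani and Tzirakis \cite{dpst}
obtained $s>1/3$, with polynomial bounds, by combining a second modified energy
with a four-particle Morawetz inequality for the smoothed solution. Dodson went
below $1/3$ by refining that inequality \cite{d1}. He then proved global
well-posedness and scattering in $L^2$ \cite{d2}, using concentration
compactness, long-time Strichartz estimates and a frequency-localized Morawetz
inequality. That theorem is stronger than the one below. Our aim is a short
proof of the main result of \cite{dpst}.

\begin{thm}\label{main}
Let $\frac13<s<1$. The problem \eqref{nls}--\eqref{data} is globally well-posed
in $H^s(\R)$, and for every $T>0$
\begin{equation}\label{growth}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}\le
C\Big(\|u_0\|_{H^s}+\|u_0\|_{H^s}^{\frac{2s}{3s-1}}\,
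T^{\frac{s(1-s)}{2(3s-1)}}\Big),
\end{equation}
where $C$ depends only on $s$ and $\|u_0\|_{L^2}$.
\end{thm}

In particular the left side is $O\big((1+T)^{\frac{s(1-s)}{2(3s-1)}}\big)$,
which is the bound of \cite{dpst}. The statement there leaves out the dependence
on $\|u_0\|_{H^s}$. Taking $t=0$ shows that this dependence is necessary, and
\eqref{growth} makes it explicit.

The proof has two tools. The first is a modified energy $\E$, which counts the
energy of the low frequencies and the mass of the high ones. The second is a
bilinear estimate expressing that a fast wave crosses the slow part of the
solution only once. It comes from the continuity equation for the mass, and its
constant does not depend on the length of the time interval.

Here is an outline. Let $\eta$ be the supremum over $[0,T]$ of
$\|\min(|\xi|,1)\hat u\|_{L^2}$, which we make small by scaling. Let
$X=1+\|u\|^6_{L^6_{t,x}}$, and let $A$ be, roughly,
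$\iint|u_{\rm high}|^2|u|^4\,dx\,dt$. We show that
\[
X\lesssim1+T\eta^2,\qquad
|\E(T)-\E(0)|\lesssim A,\qquad
A\lesssim\eta^3+\eta^6X.
\]
Since $\sup\E\sim\eta^2$, it follows that $\eta$ stays comparable to its initial
value while $T\ll\eta^{-6}$. If we rescale $H^s$ data so that frequency $\lambda$
becomes frequency $1$, this condition reads $\lambda^2T\ll\lambda^{6s}$. This
gives both the threshold $s>1/3$ and the exponent in \eqref{growth}.

The closest earlier works are those of Su and Zhao \cite{sz} and Wang \cite{w} on
the cubic equation in $\R^3$ and $\R^2$. Both control a modified energy by
long-time bilinear estimates for the nonlinear solution, as we do. Our $\E$ is a
minor variant of Wang's energy. A functional like the one in Lemma
\ref{bilinear}, and a recursion in the frequency threshold, appear in \cite{sz};
induction on frequency over long times goes back to Dodson (see \cite{d2}).
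Lemma \ref{bilinear} itself is not new. It is an instance of the physical space
approach to bilinear estimates of \cite{pv,tao,wz}; see also \cite{it}. Our
contribution is the way the argument closes in one dimension. Every error is
bounded in terms of $A$ and $X$, and $A$ obeys a linear recursion that needs no
smallness assumption. No space-time norm has to be bootstrapped, and no momentum
identity or long-time Strichartz estimate is needed.

\subsection*{Organization of the paper}
Section 2 fixes notation and states the two results that we quote. Section 3
proves the first two estimates of the outline, and Section 4 proves the third.
Theorem \ref{main} is deduced in Section 5.

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $\frac13<s<1$ and $u\in C(J;H^s)$ solves \eqref{nls}--\eqref{data}
on $J=[0,T]$, with $\|u_0\|_{L^2}\le M$. Constants, including those implied by
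$\lesssim$, depend only on $M$ and $s$. Space-time norms are taken over
$\R\times J$ unless stated otherwise. We put $\tau_yf(x)=f(x-y)$. The Fourier
transform in $x$ is unitary with kernel $e^{-ix\xi}$, and the \emph{spectrum} of
$f$ is the support of $\hat f$.

Fix an even smooth $\phi$ with $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$. Let $P_\lambda$ be the multiplier with symbol
$\phi(\xi/\lambda)$, and set $f_{\le\lambda}=P_\lambda f$ and
$f_{>\lambda}=f-P_\lambda f$. The kernel of $P_\lambda$ is a Schwartz function
whose $L^1$ norm does not depend on $\lambda$.

Since $H^s\subset L^6$, we have $F(u)\in C(J;L^{6/5})$. So every smooth
projection of $u$ to bounded frequencies lies in $C^1(J;H^m)$ for all $m$. This
justifies all the differentiations below.

\subsection{Definition of the main quantities}
For $\lambda>0$ let
$\omega_\lambda(f)=\|\min(|\xi|/\lambda,1)\hat f\|_{L^2}$. Then
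\begin{equation}\label{omega}
\omega_\lambda(f)\le\lambda^{-s}\|f\|_{\dot H^s},\qquad
\int_0^\infty\lambda^{2s-1}\omega_\lambda(f)^2\,d\lambda
=\frac{\|f\|_{\dot H^s}^2}{2s(1-s)}.
\end{equation}
Define
\begin{gather*}
\eta(\lambda)=\sup_{t\in J}\omega_\lambda(u(t)),\qquad
X=1+\|u\|_{L^6_{t,x}}^6,\\
A(\lambda)=\sup_{y\in\R}\int_J\int_\R|u_{>\lambda}|^2\,|\tau_yu|^4\,dx\,dt.
\end{gather*}
We abbreviate $\eta=\eta(1)$. By conservation of mass and H\"older's inequality,
$\eta(\lambda)\le M$ and $A(\lambda)\lesssim X<\infty$. Also
\begin{equation}\label{mono}
\eta(\lambda')\le\eta(\lambda)\le\frac{\lambda'}{\lambda}\,\eta(\lambda')
\qquad\text{for }\lambda\le\lambda'.
\end{equation}
The function $u^\lambda(x,t)=\lambda^{-1/2}u(x/\lambda,t/\lambda^2)$ solves
\eqref{nls} on $[0,\lambda^2T]$. Passing from $u$ to $u^\lambda$ preserves the
mass and $X$, and replaces $\eta(\cdot)$ and $A(\cdot)$ by
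$\eta(\lambda\,\cdot)$ and $A(\lambda\,\cdot)$.

The supremum over $y$ lets us ignore convolutions, by a standard device. We write
$f\prec f_1\cdots f_k$, where the right side is read as a list of factors, if
\[
|f|\le\int_{\R^k}|\tau_{y_1}f_1|\cdots|\tau_{y_k}f_k|\,d\nu(y)
\]
for a positive measure $\nu$, independent of $t$, of total mass $\lesssim1$. Such
bounds can be added, multiplied and substituted into one another. They persist
when $f$ is convolved with a kernel of $L^1$ norm $\lesssim1$. For example,
$u_{\le\lambda}\prec u$ and $u_{>\lambda}\prec u$. With $g=u_{>\lambda}$ we have
\begin{equation}\label{rule}
\begin{aligned}
f\prec g^2u^4&\quad\Longrightarrow\quad\|f\|_{L^1_{t,x}}\lesssim A(\lambda),\\
f\prec g\,u^5&\quad\Longrightarrow\quad
\|f\|_{L^1_{t,x}}\lesssim(A(\lambda)X)^{1/2}.
\end{aligned}
\end{equation}
To see this, group the six translated factors into two triples and use the
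Cauchy--Schwarz inequality. By H\"older's inequality, a triple of type $g,u,u$
has $L^2_{t,x}$ norm at most $A(\lambda)^{1/2}$, and a triple of type $u,u,u$ has
norm at most $X^{1/2}$.

\subsection{Some known estimates}
We quote only the following two facts; see \cite{cw} and \cite[Chapters 2 and 4]{caz}.

\begin{prop}[Local theory]\label{local}
The problem \eqref{nls}--\eqref{data} is locally well-posed in $H^s$, with a time
of existence bounded below on bounded subsets of $H^s$. Its solutions conserve
the $L^2$ norm.
\end{prop}

\begin{prop}[Strichartz estimate]\label{stric}
If $iw_t+w_{xx}=f$ on $I=[t_0,t_1]$, then
\[
\|w\|_{L^6(\R\times I)}\lesssim\|w(t_0)\|_{L^2}+\|f\|_{L^{6/5}(\R\times I)}.
\]
\end{prop}

\section{The Strichartz bounds and the modified energy}

In this section and the next we write
\[
v=u_{\le1},\qquad b=u_{\le1/40},\qquad g=u_{>1/40}.
\]
Thus $u=b+g$ and $v=b+P_1g$. The spectrum of $b$ lies in
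$[-\frac1{20},\frac1{20}]$, so that of $F(b)$ lies in $[-\frac14,\frac14]$.
The inequality $\|v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v_x\|_{L^2}$ gives, at each time,
\begin{equation}\label{GN}
\|v\|_{L^\infty}^2\lesssim\omega_1(u)\le M,\qquad
\|v\|_{L^6}^6\lesssim\omega_1(u)^2.
\end{equation}

\subsection{Bounds on the $L^6$ norm}

\begin{prop}\label{L6}
For all $\lambda>0$ we have
$\|u_{>\lambda}\|_{L^6_{t,x}}^6\lesssim\eta(\lambda)^6X$. Moreover, there is a
constant $\eta_0\in(0,1]$ such that $X\lesssim1+T\eta^2$ whenever $\eta\le\eta_0$.
\end{prop}

\begin{proof}
By scaling we may take $\lambda=1$. The difference $w=u-\tau_yu$ satisfies
\[
|iw_t+w_{xx}|\lesssim(|u|^4+|\tau_yu|^4)|w|,\qquad
\sup_{t\in J}\|w(t)\|_{L^2}\le(2+|y|)\eta.
\]
Cut $J$ into $O(X)$ intervals $I$ on which $\|u\|_{L^6(\R\times I)}$ is below a
small absolute constant. On each of them, Proposition \ref{stric} and H\"older's
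inequality give $\|w\|_{L^6(\R\times I)}\lesssim(2+|y|)\eta$. Summing sixth
powers, we get $\|u-\tau_yu\|_{L^6_{t,x}}\lesssim(2+|y|)\eta X^{1/6}$. The first
claim follows because $u_{>1}=\int k(y)(u-\tau_yu)\,dy$, where $k$ is the kernel
of $P_1$.

Together with \eqref{GN} this yields $X\lesssim1+T\eta^2+\eta^6X$. For small
$\eta$ the last term can be absorbed.
\end{proof}

\subsection{The equation for the low frequencies}
Applying $P_1$ to \eqref{nls} gives
\begin{equation}\label{veq}
iv_t+v_{xx}=F(v)+r,\qquad r=P_1F(u)-F(v).
\end{equation}

\begin{lem}\label{error}
We have $F(u)-F(b)\prec gu^4$, $\ r\prec gu^4$ and $P_{1/4}r\prec g^2u^3$.
\end{lem}

\begin{proof}
The inequality $|F(p)-F(q)|\lesssim|p-q|(|p|^4+|q|^4)$ shows that
$F(u)-F(b)\prec gu^4$ and $F(v)-F(b)\prec gu^4$. Since $P_1F(b)=F(b)$,
\[
r=P_1\big(F(u)-F(b)\big)-\big(F(v)-F(b)\big)\prec gu^4.
\]
Next, $P_{1/4}r=P_{1/4}(F(u)-F(v))$. Up to conjugation of factors, $F(u)-F(v)$ is
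a sum of five products, each with one factor $u_{>1}=g-P_1g$ and four factors
equal to $u$ or $v$. Expand these four using $u=b+g$ and $v=b+P_1g$. A term with
four factors $b$ has spectrum in $|\xi|\ge1-\frac4{20}>\frac12$, so $P_{1/4}$
annihilates it. Every other term is $\prec g^2u^3$.
\end{proof}

\subsection{The increment of the modified energy}
Set
\[
\E(t)=\int_\R|v_x|^2+\tfrac13|v|^6+|u|^2-|v|^2\,dx.
\]
The quadratic part has symbol $\xi^2\phi^2+1-\phi^2$. This equals $\xi^2$ for
$|\xi|\le1$ and lies between $1$ and $4$ elsewhere. Hence, by \eqref{GN},
\begin{equation}\label{coercive}
\omega_1(u(t))^2\le\E(t)\lesssim\omega_1(u(t))^2.
\end{equation}

\begin{prop}\label{increment}
We have $\int_J|\E'(t)|\,dt\lesssim A(\frac1{40})$.
\end{prop}

\begin{proof}
Let $G=-v_{xx}-v+F(v)$, so that \eqref{veq} reads $v_t=-i(G+v+r)$. The mass of
$u$ is constant and $\int\bar G(G+v)\,dx$ is real. Therefore
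\[
\E'=2\re\int\bar Gv_t\,dx=2\im\int\bar Gr\,dx
=2\im\int\Big(\bar G\,P_{1/4}r+\overline{G_{>1/4}}\;r\Big)dx.
\]
By \eqref{GN}, $v$ and $b=P_{1/40}v$ are bounded by a constant. Also
$\partial_x^2P_1$ has an integrable kernel. It follows that $G\prec u$ and
\[
G-\big(-b_{xx}-b+F(b)\big)=-(\partial_x^2+1)P_1g+F(v)-F(b)\prec g.
\]
The function subtracted from $G$ has spectrum in $[-\frac14,\frac14]$, so
$G_{>1/4}\prec g$. By Lemma \ref{error}, both terms in the last integrand for
$\E'$ are $\prec g^2u^4$. Now apply \eqref{rule}.
\end{proof}

\section{The interaction estimate}

This section proves the following bound, in which $\eta$ need not be small.

\begin{thm}\label{inter}
For $0<\lambda\le1$ we have $A(\lambda)\lesssim\lambda^{-6}(\eta^3+\eta^6X)$.
\end{thm}

\subsection{A bilinear estimate from the conservation of mass}

\begin{lem}\label{bilinear}
Let $z,w\in C^1(J;H^2)$ solve $iz_t+z_{xx}=f_1$ and $iw_t+w_{xx}=f_2$. Suppose
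that $w$ has spectrum in $[-2,2]$, and that $z$ has spectrum in $[N,\infty)$ or
in $(-\infty,-N]$, where $N\ge4$. Put $m_z=\|z\|^2_{L^\infty_tL^2_x}$ and
$m_w=\|w\|^2_{L^\infty_tL^2_x}$. Then
\[
N\|zw\|_{L^2_{t,x}}^2\le m_zm_w+2m_w\|\im(\bar zf_1)\|_{L^1_{t,x}}
+2m_z\|\im(\bar wf_2)\|_{L^1_{t,x}}.
\]
\end{lem}

\begin{proof}
Let $V(t)=\iint_{y<x}|z(x,t)|^2|w(y,t)|^2\,dx\,dy$, so that $0\le V\le m_zm_w$.
We have
\[
\partial_t|z|^2=-2\partial_x\im(\bar zz_x)+2\im(\bar zf_1),
\]
and likewise for $w$. Integrating by parts,
\[
V'=2\int\Big(|w|^2\im(\bar zz_x)-|z|^2\im(\bar ww_x)\Big)dx+\rho,
\]
where
$|\rho|\le2m_w\|\im(\bar zf_1)\|_{L^1_x}+2m_z\|\im(\bar wf_2)\|_{L^1_x}$.
The integrand equals $\im(\bar\Phi\Phi_x)$ with $\Phi=z\bar w$. Hence
\[
V'=2\int\xi\,|\hat\Phi(\xi)|^2\,d\xi+\rho.
\]
On the spectrum of $\Phi$, the variable $\xi$ has a fixed sign and
$2|\xi|\ge2(N-2)\ge N$. Integrating over $J$ proves the lemma.
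\end{proof}

\subsection{Proof of Theorem \ref{inter}}
We first bound $A(4)$ in terms of $B=A(\frac1{40})$. Decompose
\[
u_{>4}=\sum_{N=4,8,16,\dots}\ \sum_\pm\Pi_N^\pm u,
\]
where $\Pi_N^\pm$ has symbol
$\mathbf 1_{\pm\xi>0}\big(\phi(\frac\xi{2N})-\phi(\frac\xi N)\big)$. These
symbols are supported in $N\le\pm\xi\le4N$. They are dilates of two fixed smooth
functions, so their kernels are uniformly bounded in $L^1$.

Apply Lemma \ref{bilinear} to $z=\Pi_N^\pm u$ and $w=\tau_yv$. Here
$m_z\le\eta^2$ and $m_w\le M^2$. Since $\Pi_N^\pm$ annihilates $b$ and $F(b)$,
Lemma \ref{error} gives
\[
\bar zf_1=\overline{\Pi_N^\pm g}\;\Pi_N^\pm\big(F(u)-F(b)\big)\prec g^2u^4.
\]
Since $\bar vF(v)$ is real, \eqref{veq} and Lemma \ref{error} give
\[
\im(\bar wf_2)=\tau_y\im(\bar vr)\prec gu^5.
\]
By \eqref{rule}, uniformly in $N$ and $y$,
\[
\|(\Pi_N^\pm u)\,\tau_yv\|_{L^2_{t,x}}^2\lesssim
N^{-1}\big(\eta^2+B+\eta^2(BX)^{1/2}\big).
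\]
Taking square roots and summing over $N$ and the two signs, we obtain
\begin{equation}\label{hl}
\|u_{>4}\,\tau_yv\|_{L^2_{t,x}}^2\lesssim\eta^2+B+\eta^2(BX)^{1/2}.
\end{equation}

By \eqref{GN} we have $|u|^4\lesssim\eta|v|^2+|u_{>1}|^4$. Insert this in the
definition of $A(4)$. Bound the first term by \eqref{hl}, and the second by
H\"older's inequality, Proposition \ref{L6} and $\eta(4)\le\eta$. The result is
\[
A(4)\lesssim\eta^3+\eta B+(\eta^6X)^{1/2}B^{1/2}+\eta^6X.
\]
Since $B\lesssim X$, we have $\eta B\lesssim(\eta^6X)^{1/6}B^{5/6}$. Young's
inequality now gives
\begin{equation}\label{rec}
A(4)\le\tfrac12\,160^{-6}A(\tfrac1{40})+C(\eta^3+\eta^6X).
\end{equation}

This holds for every solution with $L^2$ norm at most $M$. Apply it to
$u^{\lambda/4}$ for $0<\lambda\le1$, and note that
$\eta(\lambda/4)\le4\eta/\lambda$ by \eqref{mono}. After multiplying by
$\lambda^6$ we find
\[
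\lambda^6A(\lambda)\le\tfrac12\Big(\frac\lambda{160}\Big)^6
A\Big(\frac\lambda{160}\Big)+4^6C(\eta^3+\eta^6X).
\]
The supremum of $\lambda^6A(\lambda)$ over $0<\lambda\le1$ is finite, because
$A(\lambda)\lesssim X$. Taking this supremum and absorbing the first term on the
right proves the theorem. \qed

\section{Proof of Theorem \ref{main}}

We may assume $u_0\ne0$. We claim that there is a constant $c>0$ such that, for
every $\lambda>0$,
\begin{equation}\label{claim}
\omega_\lambda(u_0)\le c\ \text{ and }\ \lambda^2T\omega_\lambda(u_0)^6\le c
\quad\Longrightarrow\quad\eta(\lambda)\lesssim\omega_\lambda(u_0).
\end{equation}
By scaling it suffices to take $\lambda=1$. Put $\epsilon=\omega_1(u_0)>0$. If
$\eta\le\eta_0$, then \eqref{coercive}, Proposition \ref{increment}, Theorem
\ref{inter} and Proposition \ref{L6} give
\begin{equation}\label{boot}
\eta^2\le C_0^2\big(\epsilon^2+\eta^3+T\eta^8\big)
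\end{equation}
for a constant $C_0\ge1$. Suppose that the continuous function
$\omega_1(u(t))$ reaches $2C_0\epsilon$, for the first time at $T'\le T$. On
$[0,T']$ we then have $\eta=2C_0\epsilon$, which is at most $\eta_0$ if $c$ is
small. Applying \eqref{boot} on this interval and dividing by $C_0^2\epsilon^2$,
we get
\[
4\le1+(2C_0)^3\epsilon+(2C_0)^8T\epsilon^6\le1+2(2C_0)^8c.
\]
This is false for small $c$, which proves \eqref{claim}.

Now set
\[
R=\|u_0\|_{\dot H^s},\qquad
\Lambda=(R/c)^{\frac1s}+(TR^6/c)^{\frac1{6s-2}},\qquad K=R\Lambda^{1-s}.
\]
Since $\omega_\lambda(u_0)\le R\lambda^{-s}$ and $6s>2$, the hypotheses of
\eqref{claim} hold for every $\lambda\ge\Lambda$. For $\lambda\le\Lambda$, we
deduce from \eqref{mono} that
\[
\eta(\lambda)\le\min\big(M,\Lambda\eta(\Lambda)/\lambda\big)
\lesssim\min(1,K/\lambda).
\]
Hence, by \eqref{omega}, for every $t\in J$,
\[
\|u(t)\|_{\dot H^s}^2\lesssim
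\int_0^\Lambda\lambda^{2s-1}\min(1,K/\lambda)^2\,d\lambda
+\int_\Lambda^\infty\lambda^{2s-1}\omega_\lambda(u_0)^2\,d\lambda
\lesssim K^{2s}+R^2.
\]
Moreover,
\[
K^s=R^s\Lambda^{s(1-s)}\lesssim
R+R^{\frac{2s}{3s-1}}\,T^{\frac{s(1-s)}{2(3s-1)}}.
\]
Together with conservation of mass, this proves \eqref{growth} on every interval
$[0,T]$ on which the solution exists.

The $H^s$ norm therefore stays bounded on bounded time intervals, uniformly for
data in a bounded set. Iterating Proposition \ref{local} finitely many times
gives existence, uniqueness and continuous dependence on any $[0,T]$. Negative
times follow by applying this to $\overline{u(x,-t)}$. \qed

\end{document}
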